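\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{Heavy Lepton Pairs and the Full Kaluza-Klein Tower in the 6-dimensional Randall-Sundrum Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study gluon fusion into heavy charged leptons when the electroweak gauge fields propagate in one warped dimension of curvature $k$ and on a circle of radius $R$. We sum the double Kaluza-Klein (KK) tower analytically and keep its mixing with the $Z$ boson to all orders. The full sum is at least $64kR/15$ times its five-dimensional counterpart. When the two chiralities of each fermion share a profile the factor is $16kR/3$, and this coefficient is optimal.

Mixing outweighs direct KK exchange at every level of the circle, so the enhancement found previously becomes a suppression. The weight of each quark loop is reduced wherever the fermions are localized. With the Standard Model gauge group, the $\rho$ parameter limits this reduction to $1.3\%$ for every $R$.
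\end{abstract}

\maketitle

\section{Introduction}

In the Randall-Sundrum (RS) model \cite{RS} the weak scale is a redshifted Planck scale. The background is
\begin{equation}
ds_5^2=e^{-2\sigma}\eta_{\mu\nu}dx^\mu dx^\nu-r_c^2d\phi^2,\qquad \sigma=kr_c|\phi|,
\end{equation}
with a Planck brane at $\phi=0$ and a TeV brane at $|\phi|=\pi$. We write $\lambda=\pi kr_c\simeq35$ and $M=ke^{-\lambda}$. Bulk fermions are heavy or light according to their overlap with the Higgs field on the TeV brane \cite{bulk}.

Davoudiasl and Rizzo \cite{RS6} let the gauge fields propagate on an additional circle, and called the model RS6. De Pree and Kiesewetter \cite{DK} added a fourth generation and computed $gg\to L\bar L$ for its charged lepton $L$. Their numerical calculation added finitely many unmixed KK $Z$ bosons to the usual $Z$ and Higgs exchange. They found an enhanced cross section, to which excitations of the circle contribute more than those of the warped dimension.

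In five dimensions, sums over a gauge tower are known in closed form, with mixing included \cite{HS,Mainz}, and fourth-generation leptons have been studied \cite{BDM}. Archer and Huber treated gauge boson mixing in more than five dimensions. They took the lowest mode with no momentum in the additional space to dominate \cite{AH1}. They also observed that the KK sums diverge when the Higgs lives on a brane of codimension two, and therefore used a brane of codimension one \cite{AH2}.

In this paper we keep all the modes together with their mixing. The divergence cancels from the vector-exchange amplitude once the weak scale is fixed by experiment, and what remains can be summed, Eq.~(\ref{closed}). The dominance of the flat dimension then becomes an inequality with an optimal constant, Eq.~(\ref{sharp}). The sign of the effect is opposite to that of Ref.~\cite{DK}, Eqs.~(\ref{sign}) and (\ref{ratio}), and its size is bounded by the $\rho$ parameter, Eq.~(\ref{rhobound}).

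Higgs data have since excluded a perturbative sequential fourth generation with the Standard Model (SM) Higgs sector \cite{SM4}. We therefore leave the heavy spectrum open. We assume only that $L$ and the quarks have SM charges, form an anomaly-free set, and get their masses from the Higgs.

\section{The Sixth Dimension}

The RS6 metric is $ds^2=ds_5^2-R^2d\theta^2$. The gauge fields fill all six dimensions and the fermions live on the slice $\theta=0$ \cite{RS6}. The Higgs is a single four-dimensional doublet, placed where this slice meets the TeV brane. A Higgs spread around the circle would define a different model, with its own KK scalars and with no mixing between the $Z$ and the modes that carry momentum on the circle \cite{AH1}.

Let $u=\lambda-\sigma\in[0,\lambda]$ be the distance from the TeV brane in units of $1/k$. Before electroweak breaking, the mode with momentum $l\in\mathbb Z$ on the circle and mass $x_{nl}M$ obeys \cite{RS6}
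\begin{equation}
-\left(e^{2u}\chi_{nl}'\right)'+(\nu_l^2-1)e^{2u}\chi_{nl}=x_{nl}^2\chi_{nl},\qquad
\nu_l=\sqrt{1+(l/kR)^2},
\label{mode}
\end{equation}
with $\chi_{nl}'=0$ at both ends and $\int\chi_{nl}^2du=1$. The only massless mode is $\chi_{00}=\lambda^{-1/2}$. A field with normalized density $\omega(u)$ at $\theta=0$ couples to the mode $(n,l)$ with strength $\sqrt\lambda\int\omega\chi_{nl}\,du$, in units of the zero-mode coupling. On $S^1/Z_2$ the levels $\pm l$ are replaced by one level with a coupling larger by $\sqrt2$, so all our sums are the same there.

For $l\ne0$, the sum $G_l(u,u')=\sum_n\chi_{nl}(u)\chi_{nl}(u')/x_{nl}^2$ is the Green function of the operator in Eq.~(\ref{mode}). The homogeneous solutions are $e^{(-1\pm\nu)u}$, where $\nu=\nu_l$. The condition at $u=0$ and the unit jump of $-e^{2u}\partial_uG_l$ at $u=u'$ give
\begin{equation}
G_l(u,u')=\frac{e^{-u-u'}}{2\nu}\left[e^{-\nu|u-u'|}+\frac{\nu-1}{\nu+1}\,e^{-\nu(u+u')}\right].
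\label{green}
\end{equation}
The condition at $u=\lambda$ adds a term of order $e^{-2\lambda}/(\nu-1)$. As usual, we drop terms suppressed by a power of the warp factor. For two sources we define
\begin{equation}
\langle j,j'\rangle_l=\int du\,du'\,j(u)\,G_l(u,u')\,j'(u').
\end{equation}

At $l=0$ we will need only sources with vanishing integral. For these the operator in Eq.~(\ref{mode}) is inverted by direct integration:
\begin{equation}
\sum_{n\ge1}\frac{\int j\chi_{n0}\int j'\chi_{n0}}{x_{n0}^2}
=\int_0^\lambda du\,e^{-2u}\Big(\int_0^uj\Big)\Big(\int_0^uj'\Big)
=\int du\,du'\,j(u)\,\tfrac12e^{-2\max(u,u')}\,j'(u').
\end{equation}
The last kernel is Eq.~(\ref{green}) at $\nu=1$, so that formula covers every level.

A bar will denote a sum over levels, $\bar X=\sum_{|l|\le N}X_l$. Here $N$ is the cutoff on the circle, and $N=0$ is the five-dimensional model.

\section{Heavy Fermions}

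A chiral zero mode with bulk mass parameter $c<1/2$ has density
\begin{equation}
\omega_a(u)=(a-1)e^{-(a-1)u},\qquad a=2-2c>1 .
\end{equation}
The Higgs density $\delta(u)$ is the limit $a\to\infty$. A light fermion, with $c>1/2$, sits where $G_l$ is negligible. Its brackets vanish, and it is represented by $a=1$ in the formulas below. The terms dropped here are of order $e^{-|1-2c|\lambda}$, so we assume that $|1-2c|\lambda$ is large.

Using
\begin{equation}
\int_0^\infty\!\!\int_0^\infty du\,du'\,e^{-au-bu'-\nu|u-u'|}=\frac{a+b+2\nu}{(a+b)(\nu+a)(\nu+b)}
\end{equation}
in Eq.~(\ref{green}), we find that the sums over $n$ are rational functions of $\nu$:
\begin{align}
S_l(a,b)&\equiv\langle\omega_a,\omega_b\rangle_l=\frac{(a-1)(b-1)(\nu+a+b+1)}{(a+b)(\nu+1)(\nu+a)(\nu+b)},\label{S}\\
H_l(a)&\equiv\langle\omega_a,\delta\rangle_l=\frac{a-1}{(\nu+1)(\nu+a)},\label{H}\\
W_l&\equiv\langle\delta,\delta\rangle_l=\frac1{\nu+1}.
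\end{align}
The function $S$ describes direct KK exchange between two fermions. The function $H$ describes a KK mode that leaves a fermion and turns into a $Z$ at the Higgs. Their difference is never negative:
\begin{equation}
E_l(a,b)\equiv H_l(a)-S_l(a,b)=\frac{a^2-1}{(a+b)(\nu+a)(\nu+b)}.
\label{E}
\end{equation}
The amplitude will depend on the combination
\begin{equation}
D_l(a,b)\equiv H_l(a)+H_l(b)-S_l(a,b)=H_l(b)+E_l(a,b)=S_l(a,b)+E_l(a,b)+E_l(b,a).
\label{D}
\end{equation}
It satisfies $0\le D_l<W_l$, because
\begin{equation}
W_l-D_l=\langle\omega_a-\delta,\omega_b-\delta\rangle_l
=\frac{\nu(a+b)+ab+1}{(a+b)(\nu+a)(\nu+b)}
=\frac1{b^2-a^2}\left[\frac{b^2-1}{\nu+b}-\frac{a^2-1}{\nu+a}\right].
\label{WD}
\end{equation}
At $l=0$ this gives $D_0=\frac12-\frac1{a+b}$, which reproduces the profile-dependent terms of the five-dimensional sum, Eq.~(33) of Ref.~\cite{Mainz}.

We now sum over the circle. The sum $\bar W$ grows as $2kR\ln N$, which is the divergence noted in Ref.~\cite{AH2}. In contrast $D_l\le(a+b-2)/\nu_l^2$, so $\bar D$ converges, and the levels with $|l|>N$ contribute at most $2(a+b-2)(kR)^2/N$. The full sum is
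\begin{equation}
\sum_{l\in\mathbb Z}D_l(a,b)=kR\,\Phi(a,b)+\epsilon,\qquad
\Phi(a,b)=2\,\frac{b\sqrt{b^2-1}\arccosh b-a\sqrt{a^2-1}\arccosh a}{b^2-a^2}-2,
\label{closed}
\end{equation}
where $0\le\epsilon<7\times10^{-4}$ for all $a,b\ge1$ and $kR\ge1$.

To derive this, let $f$ be a function of $\nu=\sqrt{1+p^2}$, rational in $\nu$, with poles only at negative $\nu$, and decaying as $\nu^{-2}$. Apply Poisson summation to its values at $p=l/kR$. The only singularity in the upper half of the $p$ plane is the cut $p=i\eta$, $\eta\ge1$, on whose sides $\nu=\pm i\xi$ with $\xi=\sqrt{\eta^2-1}$. Wrapping each nonzero Fourier component around the cut and summing the geometric series gives
\begin{equation}
\sum_{l\in\mathbb Z}f(\nu_l)=kR\int_{-\infty}^\infty f\,dp+2kR\int_1^\infty\frac{\varrho_f(\eta)\,d\eta}{e^{2\pi kR\eta}-1},\qquad
\varrho_f=-2\,\mathrm{Im}\,f(i\xi).
\label{poisson}
\end{equation}
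The substitution $p=\sinh y$ shows that
\begin{equation}
\int_{-P}^P\frac{dp}{\nu+a}=2\arcsinh P-\frac{2a\arccosh a}{\sqrt{a^2-1}}+o(1)
\end{equation}
at large $P$, where the second term equals $-2$ at $a=1$. In the partial fractions of Eq.~(\ref{WD}) the $\arcsinh P$ terms cancel, and $\int D\,dp=\Phi$. The same partial fractions give
\begin{equation}
\varrho_D=\frac{2\xi}{\eta^2}\left[1-\frac{\eta^4}{(a^2+\xi^2)(b^2+\xi^2)}\right],
\end{equation}
which determines $\epsilon$ exactly. Since $0\le\varrho_D\le2\xi$ and $\int_1^\infty\xi e^{-y\eta}d\eta=K_1(y)/y$,
\begin{equation}
0\le\epsilon\le\frac2\pi\,\frac{K_1(2\pi kR)}{1-e^{-2\pi kR}}.
\end{equation}
The right side decreases with $kR$, and $K_1(2\pi)<10^{-3}$. This proves Eq.~(\ref{closed}).

For equal profiles,
\begin{equation}
\Phi(a,a)=\frac{(2a^2-1)\arccosh a}{a\sqrt{a^2-1}}-1 .
\label{diag}
\end{equation}
Since $H_l(a)=D_l(a,1)$, the corresponding coefficient for direct exchange alone is $\Phi_S(a,b)=\Phi(a,1)+\Phi(b,1)-\Phi(a,b)$. Table~\ref{tab} lists some values.

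\begin{table}[h]
\caption{The sums for two fermions with the same $c$, evaluated from the closed forms. The five-dimensional tower gives $D_0$ and the double tower gives $kR\,\Phi$. Without mixing, the amplitude would shift in the opposite direction with coefficient $\Phi_S$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$c$ & $D_0$ & $\Phi$ & $\Phi/D_0$ & $\Phi_S$\\ \hline
$0.3$ & 0.143 & 0.846 & 5.9 & 0.110\\
$0$ & 0.250 & 1.661 & 6.6 & 0.422\\
$-0.6$ & 0.344 & 2.667 & 7.8 & 1.043\\
$-1$ & 0.375 & 3.129 & 8.3 & 1.395\\
\end{tabular}
\end{ruledtabular}
\end{table}

Next we compare each level of the circle with the entire $l=0$ tower. Define
\begin{equation}
f_1(\nu)=\frac4{(\nu+1)^2},\qquad f_2(\nu)=\frac{2(\nu+3)}{(\nu+1)^3}.
\end{equation}
Both equal one at $\nu=1$, both decrease, and $f_2\le f_1$ for $\nu\ge1$. By Eqs.~(\ref{H}) and (\ref{E}), $H/f_1$ and $E/f_1$ are nondecreasing in $\nu$, since $(\nu+1)/(\nu+a)$ is. For $S$, put $\psi(y)=(\nu+1)^{-1}-(\nu+1+y)^{-1}$. This function is concave with $\psi(0)=0$, and hence subadditive. Equation~(\ref{S}) then gives
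\begin{equation}
\frac{d}{d\nu}\ln\frac{S}{f_2}=\psi(2)+\psi(a-1)+\psi(b-1)-\psi(a+b)\ge0
\end{equation}
whenever $S$ is nonzero. Therefore
\begin{equation}
H_l\ge f_1(\nu_l)H_0,\qquad E_l\ge f_1(\nu_l)E_0,\qquad S_l\ge f_2(\nu_l)S_0 .
\label{levels}
\end{equation}

With $p=2t/(1-t^2)$ and $-1<t<1$, one has $f_1dp=2(1+t^2)dt$ and $f_2dp=(2-t^2)(1+t^2)dt$. The integrals are $16/3$ and $64/15$. The densities in Eq.~(\ref{poisson}) are $16\xi/\eta^4$ and $32\xi/\eta^6$, both positive, so
\begin{equation}
\sum_{l\in\mathbb Z}f_1(\nu_l)\ge\frac{16}3kR,\qquad \sum_{l\in\mathbb Z}f_2(\nu_l)\ge\frac{64}{15}kR .
\label{fsums}
\end{equation}
Because $D=H+E$, it follows that for all profiles and all radii
\begin{equation}
\sum_{l\in\mathbb Z}D_l(a,b)\ \ge\ \frac{16}3\,kR\,D_0(a,b).
\label{sharp}
\end{equation}
The constant cannot be increased. Indeed $D_l/D_0\to f_1(\nu_l)$ as $a=b\to1$, and the remainder in Eq.~(\ref{poisson}) vanishes exponentially at large $kR$. At $kR=1$, the modes with $l\neq0$ contribute at least $13/3$ times as much as all the modes with $l=0$.

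\section{Results}

We consider $gg\to L\bar L$ at leading order, through a quark triangle attached to the Higgs or to a neutral vector boson. As in Ref.~\cite{DK}, the fermions are the zero modes. We include every neutral electroweak vector, and so also the KK photons.

Only the axial coupling $A_V^f=g_{V,\rm left}^f-g_{V,\rm right}^f$ of a vector $V$ enters the triangle. By the Landau-Yang theorem the triangle is proportional to the total momentum $P^\mu$, where $P^2=\hat s$. Then
\begin{equation}
P_\mu\,\frac{-\eta^{\mu\nu}+P^\mu P^\nu/M_V^2}{\hat s-M_V^2}=\frac{P^\nu}{M_V^2},
\end{equation}
and $P^\nu$ selects the axial coupling of the lepton. This cancellation of the pole is well known for a single $Z'$; see for example Ref.~\cite{FLZ}. For a tower, it means that at every $\hat s$ the vectors enter only through the constant
\begin{equation}
C_q=\frac1{T_qT_L}\sum_V\frac{A_V^qA_V^L}{M_V^2},
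\end{equation}
where $T_f=\pm1/2$ is the weak isospin. In four dimensions $C_q=4/v_0^2$, with $v_0\simeq246$ GeV. Higgs exchange is proportional to $1/v^2$, where $v$ is the actual expectation value of the Higgs field. We define
\begin{equation}
r_q=v_0^2C_q/4,\qquad r_h=v_0^2/v^2 .
\end{equation}
The two exchanges do not interfere, and the four-dimensional cross section \cite{WD,LY} becomes
\begin{equation}
\hat\sigma=\frac{\alpha_s^2m_L^2\beta}{2048\pi^3v_0^4}
\left[\Big|\sum_q2T_qr_q(1-F_q)\Big|^2
+\frac{r_h^2\beta^2\hat s^2}{(\hat s-m_h^2)^2}\Big|\sum_q\big(\tau_q+(1-\tau_q)F_q\big)\Big|^2\right].
\label{xsec}
\end{equation}
Here $\beta^2=1-4m_L^2/\hat s$, $\tau_q=4m_q^2/\hat s$ and $F_q=\tau_q\arcsin^2\tau_q^{-1/2}$, continued analytically to $\tau_q<1$. We take $2m_L>m_h$.

To find $C_q$, use as a basis the zero-mode $Z$ and the KK modes of $W^3$ and $B$. The zero-mode photon has no axial coupling and drops out. Label the KK modes by $A$, and let $g_Z^2=g^2+g'^2$. The mass matrix is
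\begin{equation}
\mathcal M^2=\mathrm{diag}(0,m_A^2)+\frac{v^2}4hh^T,\qquad
h=\big(g_Z;\ g\sqrt\lambda\,\chi_{nl}(0);\ -g'\sqrt\lambda\,\chi_{nl}(0)\big).
\end{equation}
A fermion of charge $Q_f$ has left and right hypercharges $Q_f-T_f$ and $Q_f$. Its vector of axial couplings is therefore $T_fj_f$, where
\begin{equation}
j_f=\Big(g_Z;\ g\sqrt\lambda\int\omega_{\rm left}\chi_{nl};\ -g'\sqrt\lambda\int\tilde\omega_f\chi_{nl}\Big),\qquad
\tilde\omega_f=\omega_{\rm left}+\frac{Q_f}{T_f}(\omega_{\rm right}-\omega_{\rm left}).
\end{equation}
Thus $C_q=j_q^T(\mathcal M^2)^{-1}j_L$.

The inverse of such a matrix appears in Ref.~\cite{AH1}, and we recall the computation. In the equation $\mathcal M^2X=j_L$, the first component gives $h\cdot X=4/v^2$. The others then give $X_A=(j_L-h)_A/m_A^2$. Writing $j_q\cdot X=h\cdot X+(j_q-h)\cdot X$, we obtain
\begin{equation}
C_q=\frac4{v^2}+\frac\lambda{M^2}\sum_{|l|\le N}\Big[g^2\langle\omega_{q,\rm left}-\delta,\ \omega_{L,\rm left}-\delta\rangle_l+g'^2\langle\tilde\omega_q-\delta,\ \tilde\omega_L-\delta\rangle_l\Big].
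\label{C}
\end{equation}
No expansion in $v/M$ has been made. Every source has vanishing integral, as required at $l=0$.

The parameter $v$ must be fixed by a measurement. We define $v_0$ by the low-energy neutral current between light fermions, $v_0^{-2}=\sqrt2\rho G_F$. Equation~(\ref{C}) for light fermions, and the same inversion for the $W$ tower in muon decay, give
\begin{equation}
\frac4{v_0^2}=\frac4{v^2}+\frac{\lambda g_Z^2}{M^2}\bar W,\qquad
4\sqrt2G_F=\frac4{v^2}+\frac{\lambda g^2}{M^2}\bar W .
\label{inputs}
\end{equation}
The divergent term of Eq.~(\ref{C}) is exactly the one contained in $4/v_0^2$. Eliminating $v$ and writing $s_w^2=g'^2/g_Z^2\simeq0.231$, we find
\begin{equation}
r_q=1-\kappa\,\bar d^{\,q},\qquad r_h=1-\kappa\bar W,\qquad 1-\frac1\rho=s_w^2\kappa\bar W,\qquad
\kappa\equiv\frac{\lambda g_Z^2v_0^2}{4M^2}\simeq\frac{\lambda m_Z^2}{M^2}.
\label{r}
\end{equation}

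To write $d^q_l$, number the left-handed quark, right-handed quark, left-handed lepton and right-handed lepton as $1,2,3,4$. Put $z=2s_w^2/3$ and $D_{ij}=D_l(a_i,a_j)$, and likewise for $S$, $E$ and $H$. The ratio $Q_f/T_f$ is $4/3$, $2/3$ and $2$ for up-type quarks, down-type quarks and $L$. Equations (\ref{C}) and (\ref{WD}) then give
\begin{align}
d_l^{\rm up}&=(1-z)D_{13}-zD_{14}-2zD_{23}+4zD_{24},\label{up}\\
d_l^{\rm down}&=(1-2z)D_{13}+zD_{14}-zD_{23}+2zD_{24}.\label{down}
\end{align}
Together with Eq.~(\ref{closed}), these formulas give the vector-exchange amplitude for the whole double tower.

Some of the weights in Eqs.~(\ref{up}) and (\ref{down}) are negative. However, Eqs.~(\ref{E}) and (\ref{D}) let us regroup them as
\begin{align}
d_l^{\rm up}&=(1-2z)E_{13}+(1-3z)E_{31}+(1-4z)S_{13}+z\,(2E_{24}+3E_{42}+S_{24}+S_{14}+2S_{23}),\\
d_l^{\rm down}&=(1-2z)E_{13}+(1-3z)H_3+z\,(E_{14}+2E_{42}+H_2+H_4+S_{23}).
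\end{align}
All the coefficients are positive when $z<1/4$, that is, when $s_w^2<3/8$. The measured weak angle satisfies this condition. Hence, if any of the four fields has $c<1/2$,
\begin{equation}
d_l^q>0\quad\text{for every }l,\qquad r_q<1,\qquad r_h<1 .
\label{sign}
\end{equation}
Every level of the circle lowers the weight of the quark loop, for any radius and any cutoff.

The same regrouping, with Eqs.~(\ref{levels}) and (\ref{fsums}), gives for arbitrary profiles
\begin{equation}
d_l^q\ge f_2(\nu_l)\,d_0^q,\qquad \sum_{l\in\mathbb Z}d_l^q\ge\frac{64}{15}\,kR\,d_0^q .
\label{general}
\end{equation}
For $kR\ge1$ we have $2f_2(\nu_1)\ge2f_2(\sqrt2)>5/4$. The levels $l=\pm1$ alone then exceed the whole five-dimensional tower, so the dominance of the circle does not rely on modes near the cutoff.

If $a_1=a_2$ and $a_3=a_4$, then $d^q_l=D_{13}$ and the stronger bound (\ref{sharp}) applies. This case also shows how the sign in Ref.~\cite{DK} arises. Adding the unmixed KK $Z$ bosons of a level $l\ne0$ to the SM amplitude changes $r_q$ by $+\kappa S_{13}$. Mixing adds $-\kappa(H_1+H_3)$, which is of the same order in $1/M^2$. By Eq.~(\ref{D}), the net change $-\kappa D_{13}$ is opposite in sign to the direct term and larger in magnitude.

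We now turn to the cross section, where different quark loops interfere. Suppose first that the third-generation quarks and any heavier quarks have a common profile $a>1$. Their masses and the two lepton profiles are arbitrary. The two light generations cancel from the first sum in Eq.~(\ref{xsec}) when their masses are neglected. All other quarks have the same $r_q=r$, where
\begin{equation}
r=1-\kappa\big[(1-2s_w^2)\bar D(a,a_3)+2s_w^2\bar D(a,a_4)\big].
\end{equation}
Since $0<D_l<W_l$ and $v^2>0$, we have $0<r_h<r<1$. Let $\sigma_Z$ and $\sigma_h$ be the two parts of the four-dimensional hadronic cross section. The constants $r$ and $r_h$ factor out of the parton integrals, so
\begin{equation}
r_h^2\ \le\ \frac{\sigma_{\rm RS6}}{\sigma_{\rm 4D}}=\frac{r^2\sigma_Z+r_h^2\sigma_h}{\sigma_Z+\sigma_h}\ \le\ r^2<1 .
\label{ratio}
\end{equation}
These bounds are independent of the masses, the collider energy and the parton distributions. Both $D_l$ and $W_l$ decrease with $\nu_l$. At fixed $M$ the suppression therefore grows with $N$ and with $kR$, and $\sigma_{\rm RS6}<\sigma_{\rm 5D}<\sigma_{\rm 4D}$.

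The suppression also holds, to first order in $\kappa$, in the usual flavor assignment, where $t_R$ is closer to the TeV brane than $b_R$ and the doublet $Q$. Here we take $m_b=0$ and $a_3=a_4>1$. We take any further quark doublet to be degenerate with a common profile, so that it cancels from the vector exchange. By Eqs.~(\ref{E}) and (\ref{D}), $D_l(a,a_3)$ increases with $a$. Thus
\begin{equation}
\Delta\equiv r_b-r_t=\kappa z\big[2\bar D(a_{t_R},a_3)-\bar D(a_Q,a_3)-\bar D(a_{b_R},a_3)\big]\ge0 .
\end{equation}
Also $r_t>r_h>0$, since $d_l^{\rm up}$ is now a convex combination of $D$'s.

We need the inequality $\mathrm{Re}(1/F_t)\le1$. For $\tau_t\ge1$ it follows from $F_t\ge1$. For $\tau_t=1/\cosh^2y$ one has $F_t=(\pi/2+iy)^2/\cosh^2y$, and
\begin{equation}
\mathrm{Re}\frac1{F_t}=\cosh^2y\,\frac{\pi^2/4-y^2}{(\pi^2/4+y^2)^2}.
\end{equation}
This is negative for $y>\pi/2$. For $0\le y\le\pi/2$ it is at most $[\cosh y/(\pi/2+2y^2/\pi)]^2$, which is below one because $\cosh y\le1+0.62y^2$ there. The vector part of Eq.~(\ref{xsec}), divided by its four-dimensional value, is therefore
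\begin{equation}
\left|r_t+\frac\Delta{F_t}\right|^2\le r_b^2+\Delta^2\left(\frac1{|F_t|^2}-1\right).
\end{equation}
The last term is of order $\kappa^2$, while $r_b$ and $r_h$ are below one at order $\kappa$. So the first-order correction to $\hat\sigma$ is negative at every $\hat s$.

Finally we bound the size of the effect. The positive weights in Eq.~(\ref{up}) or (\ref{down}) add up to at most $1+3z=1+2s_w^2$, and $0\le D_l<W_l$. Equation (\ref{r}) then gives, for all profiles, radii and cutoffs,
\begin{equation}
0\le1-r_q\le\Big(2+\frac1{s_w^2}\Big)\Big(1-\frac1\rho\Big),\qquad
1-r_h=\frac1{s_w^2}\Big(1-\frac1\rho\Big).
\label{rhobound}
\end{equation}
Let us allow the KK modes a contribution $\rho-1<2\times10^{-3}$, which is generous compared with the electroweak fit \cite{PDG}. Then $1-r_q<1.3\%$ and $1-r_h<0.9\%$, and the ratio in Eq.~(\ref{ratio}) lies between $0.98$ and $1$.

The condition $v^2>0$ requires $\kappa\bar W<1$ even without the limit on $\rho$. This restricts $N$, and is an instance of the classical running of couplings on a codimension-two brane \cite{GW}. Reference~\cite{DK} takes the $(1,1)$ mode at $2$ TeV. At $kR=1$ one has $x_{11}\simeq2.87$ \cite{RS6}, so $M\simeq0.70$ TeV and $\kappa\simeq0.59$. Already at $N=2$,
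\begin{equation}
\bar W=\frac12+\frac2{1+\sqrt2}+\frac2{1+\sqrt5}\simeq1.95,\qquad\kappa\bar W\simeq1.15 .
\end{equation}
No value of $v$ reproduces the observed weak scale at that point.

A custodial bulk group $SU(2)_L\times SU(2)_R\times U(1)_X$ \cite{cust} evades the limit from $\rho$. It adds a neutral tower with squared Higgs coupling $g_R^2-g'^2$ and a Dirichlet condition on the Planck brane, whose Green function is again Eq.~(\ref{green}). Suppose that the two chiralities of each heavy fermion share a profile. Gauge invariance of the Yukawa couplings then makes the axial charges of each fermion proportional to the charges of the Higgs. The derivation of $r_q$ and $r_h$ in Eq.~(\ref{r}) goes through with $g_Z^2$ replaced by $g^2+g_R^2$ in $\kappa$. Equations (\ref{sharp}) and (\ref{ratio}) still apply, so the effect can be larger but remains a suppression.

\section{Conclusions}

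The neutral KK vectors of RS6 enter $gg\to L\bar L$ through sums that do not depend on the energy, and we have evaluated these sums analytically. For $kR\ge1$ the modes with momentum on the circle always outweigh the whole warped tower. Once mixing with the $Z$ is included, each level reduces the weight of every quark loop. The cross section is then suppressed to all orders in the mixing for a common heavy-quark profile, and to first order for the flavor assignment considered above.

We have used the minimal action at leading order. We have not included brane kinetic terms, operators generated at the cutoff, graviton or radion exchange, or KK fermions. At order $1/M^2$ the effects of KK fermions add to ours and do not depend on $R$, because neither the fermions nor the Higgs propagate on the circle. They therefore leave the difference between the six- and five-dimensional amplitudes unchanged at that order.

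The sums of Sec.~III make no reference to a fourth generation. They also determine the electroweak contact interactions of the top and bottom quarks in RS6.

\end{document}
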